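\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\title{A short proof of Young's large sieve for rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Young proved that the large sieve constant for self-dual Eisenstein series of varying levels, or equivalently for rationals ordered by height, is $\ll_\varepsilon (QkTN)^\varepsilon(Q^2kT+N)$. We give a short, elementary, non-recursive proof. It replaces $(QkTN)^\varepsilon$ by $\log 2Q$, which is best possible when all moduli $q\le Q$ are included. The proof uses a delta symbol to write the identity matrix as a sum of positive semidefinite matrices.
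\end{abstract}

\maketitle

\section{Introduction}

Throughout, $x=a/b$ and $x'=a'/b'$ are positive rationals \emph{in lowest terms}. For a Dirichlet character $\chi$ we put $\chi(x)=\chi(a)\overline\chi(b)$. A star restricts a sum to primitive characters, and $\|\alpha\|^2=\sum_x|\alpha_x|^2$.

\begin{theorem}\label{thm:main}
Let $Q,T,N\ge1$ be real and let $k\ge 1$ be an integer. For all complex numbers $\alpha_x$,
\begin{equation}\label{eq:main}
\int_{-T}^{T}\sum_{\substack{q\le Q\\ (q,k)=1}}\ \sumstar_{\chi\bmod q}\ \sum_{\theta\bmod k}
\Big|\sum_{\substack{x=a/b\\ N/2<ab\le N}}\alpha_x\,\chi(x)\theta(x)x^{it}\Big|^2dt
\ \ll\ (Q^2kT+N)\log(2Q)\,\|\alpha\|^2,
\end{equation}
with an absolute implied constant.
\end{theorem}

\subsection*{Previous results}
Let $\Delta(Q,k,T,N)$ be the maximum over $\|\alpha\|=1$ of the left side of \eqref{eq:main}, restricted to $Q/2<q\le Q$ and $T/2\le t\le T$. The classical large sieve gives $\Delta\ll Q^2kT\sqrt N+N\log N$; see \cite[\S1.1]{Young}. Young \cite[Theorem 1.1]{Young} proved the essentially optimal bound
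\begin{equation}\label{eq:young}
\Delta(Q,k,T,N)\ll_\varepsilon (QkTN)^\varepsilon(Q^2kT+N).
\end{equation}
To my knowledge this is the best previous bound, and Young's is the only previous proof. Like Heath-Brown's proof of the quadratic large sieve \cite{HB95}, it is recursive. One recursion comes from the functional equation of Dirichlet $L$-functions. A second comes from divisor switching, as in the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS}. Each requires cancellation between two polar terms that are separately too large. The two recursions are then iterated alternately, with the help of monotonicity lemmas.

\subsection*{What is new}
The main contribution is the proof in Sections \ref{sec:lemmas} and \ref{sec:proof}. It uses no recursion, duality, $L$-functions or earlier large sieve inequality, and it has no error terms to estimate. The result is also stronger than \eqref{eq:young}, since it gives
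\[
\Delta(Q,k,T,N)\ll (Q^2kT+N)\log 2Q .
\]
Section \ref{sec:sharp}, which is independent of the proof, shows that the logarithm in \eqref{eq:main} cannot be replaced by $o(\log Q)$.

\subsection*{The idea}
The determinant
\[
D=D(x,x')=ab'-a'b
\]
vanishes only for $x=x'$. So the delta symbol of Duke, Friedlander and Iwaniec \cite{DFI} (see also \cite{HB96}) writes a multiple of the identity matrix as $\sum_q c_q(D)h_q(D)$, where $c_q$ is the Ramanujan sum. If every term were positive semidefinite, we could keep the part we want and discard the rest. There is no reason for either factor to be positive semidefinite. However, the identity matrix is unchanged when multiplied entrywise by a matrix with ones on the diagonal. We give two such matrices $\rho$ and $\kappa$, independent of $q$, and a choice of $h_q$, for which both $\rho\,c_q(D)$ and $\kappa\,h_q(D)$ are positive semidefinite for every $q$.

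The delta symbol is a form of divisor switching, so that ingredient is shared with \cite{Young}. The reduction in Section \ref{sec:proof} uses Gallagher's lemma \cite{Gal}, whose one-line proof is included.

\section{Three lemmas}\label{sec:lemmas}

Let $X$ be a finite set of positive rationals. For a Hermitian matrix $A$ indexed by $X$, put
\[
A[\alpha]=\sum_{x,x'\in X}\alpha_x\overline{\alpha_{x'}}A(x,x'),
\]
and write $A\succeq B$ if $A[\alpha]\ge B[\alpha]$ for all $\alpha$. \emph{All products and functions of matrices are taken entrywise.} In particular $1$ is the all-ones matrix, while $I$ is the identity matrix.

We have $A\succeq0$ exactly when $A$ is a sum of matrices of the form $f(x)\overline{f(x')}$. This gives Schur's product theorem: if $A,B\succeq0$ then $AB\succeq0$. Since $AB-A'B'=(A-A')B+A'(B-B')$, inequalities may be multiplied:
\begin{equation}\label{eq:schur}
A\succeq A'\succeq0,\quad B\succeq B'\succeq0\quad\Longrightarrow\quad AB\succeq A'B'\succeq0 .
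\end{equation}
The matrices we want to bound are
\[
\Gamma_q(x,x')=\sumstar_{\chi\bmod q}\chi(x)\overline{\chi(x')},\qquad\text{so that}\qquad
\Gamma_q[\alpha]=\sumstar_{\chi\bmod q}\Big|\sum_{x\in X}\alpha_x\chi(x)\Big|^2 .
\]
Both $\Gamma_q$ and $c_q(n)$ are multiplicative in $q$. Recall also that
\[
\sum_{q\mid d}c_q(n)=d\,\one_{d\mid n},\qquad
c_{p^\nu}(n)=p^\nu\one_{p^\nu\mid n}-p^{\nu-1}\one_{p^{\nu-1}\mid n}\quad(\nu\ge1).
\]

\begin{lemma}[A delta symbol]\label{lem:delta}
For $n\in\Z$ put
\[
g_n(t)=\frac1t\exp\Big(-\frac tQ-\frac{2|n|}{Qt}\Big),\qquad h_q(n)=\sum_{j\ge1}(-1)^{j-1}g_n(qj).
\]
Then
\[
\sum_{q\ge1}c_q(n)h_q(n)=\frac{\one_{n=0}}{2\sinh(1/Q)} .
\]
\end{lemma}

\begin{proof}
All the series converge absolutely. Write $h_q(n)=\sum_{j\ge1}\big(g_n(qj)-2g_n(2qj)\big)$ and collect the terms with $qj=d$. The left side becomes
\[
\sum_{d\ge1,\ d\mid n}\Big(e^{-(d+2|n|/d)/Q}-e^{-(2d+|n|/d)/Q}\Big).
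\]
If $n\ne0$, this vanishes by the symmetry $d\leftrightarrow|n|/d$. If $n=0$, it equals $\sum_{d\text{ odd}}e^{-d/Q}=1/(2\sinh(1/Q))$.
\end{proof}

\begin{lemma}[Positivity at the real place]\label{lem:real}
Let $\kappa(x,x')=\big(2bb'/(b^2+b'^2)\big)^2$. If $\lambda\ge\lambda'>0$, then
\[
\lambda\kappa e^{-\lambda|D|}\ \succeq\ \lambda'\kappa e^{-\lambda'|D|}\ \succeq\ 0 .
\]
\end{lemma}

\begin{proof}
The matrix $\lambda\kappa e^{-\lambda|D|}$ vanishes at $\lambda=0$. So it suffices to show that its derivative $\kappa\,(1-\lambda|D|)e^{-\lambda|D|}$ is $\succeq0$ for $\lambda>0$. For $m>0$ and $v\in\R$ we have the classical Fourier integral
$me^{-m|v|}=\frac1\pi\int_\R\frac{m^2}{m^2+u^2}e^{iuv}\,du$. Differentiating it in $m$ gives
\[
(1-m|v|)e^{-m|v|}=\frac2\pi\int_\R\frac{mu^2}{(m^2+u^2)^2}\,e^{iuv}\,du .
\]
Take $m=bb'$ and $v=\lambda(x-x')$, so that $m|v|=\lambda|D|$. Observe that
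\[
(b^2+b'^2)(m^2+u^2)=m^2(w+w'),\qquad\text{where}\quad w=b^2+\frac{u^2}{b^2},\quad w'=b'^2+\frac{u^2}{b'^2}.
\]
Since $(w+w')^{-2}=\int_0^\infty se^{-sw}e^{-sw'}ds$, we obtain
\[
\kappa\,(1-\lambda|D|)e^{-\lambda|D|}
=\frac8\pi\int_\R\frac{u^2e^{i\lambda u(x-x')}}{bb'(w+w')^2}\,du
=\frac8\pi\int_\R\int_0^\infty f_{u,s}(x)\overline{f_{u,s}(x')}\;u^2s\,ds\,du,
\]
with $f_{u,s}(x)=b^{-1}e^{i\lambda ux-sw}$. The right side is $\succeq0$.
\end{proof}

\begin{lemma}[Positivity at the primes]\label{lem:primes}
Let $z\ge|X|$, and put
\[
\rho(x,x')=\prod_{p\le z,\ p\nmid D}\Big(1-\frac1p\Big),\qquad \delta=\prod_{p\le z}\Big(1-\frac1p\Big).
\]
Then $\rho\,c_q(D)\succeq0$ for all $q\ge1$, and $\rho\,c_q(D)\succeq\delta\,\Gamma_q$ for $q\le z$.
\end{lemma}

\begin{proof}
Fix a prime $p$. Let $\PP_\nu$ be the projective line over $\Z/p^\nu\Z$, with $\PP_0$ a single point, and put $E_\nu=\one_{p^\nu\mid D}$. Each $x\in X$ has an image $(a:b)\in\PP_\nu$, and $x,x'$ have the same image exactly when $p^\nu\mid D$. Hence
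\[
E_\nu[\alpha]=\sum_{\xi\in\PP_\nu}|F(\xi)|^2\ge0,\qquad\text{where}\quad F(\xi)=\sum_{x\mapsto\xi}\alpha_x .
\]

Let $\nu\ge1$. Each fibre of $\PP_\nu\to\PP_{\nu-1}$ has $s$ points, where $s=p+1$ if $\nu=1$ and $s=p$ otherwise. The primitive characters modulo $p^\nu$ define mutually orthogonal functions $(a:b)\mapsto\chi(a)\overline\chi(b)$ on $\PP_\nu$. They are supported on the points $(a:1)$ with $p\nmid a$, so their squared norms are at most $p^\nu$. A fibre that meets this support does so in a coset of the kernel of $(\Z/p^\nu\Z)^\times\to(\Z/p^{\nu-1}\Z)^\times$. Thus a primitive character sums to zero over every fibre. Apply Bessel's inequality to $F$ and the orthogonal system consisting of these characters and the indicator functions of the fibres. It gives
\[
E_\nu\ \succeq\ s^{-1}E_{\nu-1}+p^{-\nu}\,\Gamma_{p^\nu}.
\]
Therefore
\begin{equation}\label{eq:bessel}
(p+1)E_1-1\succeq\Gamma_p,\qquad\qquad c_{p^\nu}(D)\succeq\Gamma_{p^\nu}\quad(\nu\ge2).
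\end{equation}

Suppose $p\le z$. The factor of $\rho$ at $p$ is $\rho_p=1-\frac1p+\frac1pE_1$. It satisfies
\[
\rho_p\succeq1-\tfrac1p,\qquad\qquad \rho_p\,c_p(D)=\big(1-\tfrac1p\big)\big((p+1)E_1-1\big);
\]
in the second relation both sides equal $p-1$ if $p\mid D$, and $-(1-\frac1p)$ if not. Together with \eqref{eq:bessel} and \eqref{eq:schur}, these give
\[
\rho_p\,c_{p^\nu}(D)\succeq\big(1-\tfrac1p\big)\Gamma_{p^\nu}\qquad\text{for all }\nu\ge0 .
\]

Suppose $p>z$. Then the image of $X$ in $\PP_1$ has fewer than $p$ points, so $c_p(D)=pE_1-1\succeq0$ by Cauchy--Schwarz. With \eqref{eq:bessel}, this gives $c_{p^\nu}(D)\succeq0$ for all $\nu\ge0$.

The lemma follows on multiplying these inequalities over $p$, using \eqref{eq:schur}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{prop:core}
Let $X$ be a finite set of positive rationals such that, for all $x,x'\in X$,
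\begin{equation}\label{eq:hyp}
k\mid D,\qquad |D|\le kQ^2,\qquad b\le3b'.
\end{equation}
Then
\[
\sum_{q\le Q,\ (q,k)=1}\Gamma_q[\alpha]\ \ll\ Q^2\log(2Q)\,\|\alpha\|^2 .
\]
\end{proposition}

\begin{proof}
Put $n=n(x,x')=D/k$, an integer with $|n|\le Q^2$. If $x_1,x_2\in X$ are distinct, then $x$ is determined by the pair $\big(n(x,x_1),n(x,x_2)\big)$. So $|X|\le(2Q^2+1)^2$, and we may take $z=9Q^4$ in Lemma \ref{lem:primes}. Mertens' estimate gives $\delta^{-1}\ll\log2Q$.

Both $\rho$ and $\kappa$ equal $1$ on the diagonal, so Lemma \ref{lem:delta} gives
\begin{equation}\label{eq:identity}
\sum_{q\ge1}\big(\rho\,c_q(n)\big)\big(\kappa\,h_q(n)\big)=\frac{I}{2\sinh(1/Q)}\ \preceq\ \frac Q2\,I .
\end{equation}
We bound the two factors from below.

\smallskip
\emph{The first factor.} The formula for $c_{p^\nu}$ shows that $c_q(D/k)=c_{q\ell}(D)/\ell$, where $\ell$ is the largest divisor of $k$ composed of primes dividing $q$. So Lemma \ref{lem:primes} gives
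\begin{equation}\label{eq:first}
\rho\,c_q(n)\succeq0\ \text{ for all }q,\qquad\quad
\rho\,c_q(n)\succeq\delta\,\Gamma_q\ \text{ if }q\le Q\text{ and }(q,k)=1 .
\end{equation}

\smallskip
\emph{The second factor.} For $t>0$ put $G_t=t^{-1}\kappa\,e^{-2|n|/(Qt)}$. Lemma \ref{lem:real}, with $\lambda=2/(kQt)$, shows that $G_t\succeq G_{t'}\succeq0$ for $t\le t'$. Grouping the terms of $h_q$ in pairs, we get
\[
\kappa\,h_q(n)=\sum_{j\text{ odd}}\Big(e^{-qj/Q}G_{qj}-e^{-q(j+1)/Q}G_{q(j+1)}\Big)
\ \succeq\ \sum_{j\text{ odd}}\Big(e^{-qj/Q}-e^{-q(j+1)/Q}\Big)G_{qj}.
\]
Every term on the right is $\succeq0$. If $q\le Q$, there are at least $Q/(3q)$ odd $j\le Q/q$, and each contributes a term $\succeq e^{-2}(q/Q)G_Q$. Writing $K=QG_Q=\kappa\,e^{-2|n|/Q^2}$, we conclude that
\begin{equation}\label{eq:second}
\kappa\,h_q(n)\succeq0\ \text{ for all }q,\qquad\quad
\kappa\,h_q(n)\succeq\frac{K}{3e^2Q}\ \text{ if }q\le Q .
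\end{equation}

\smallskip
\emph{Conclusion.} Fix $x_0\in X$ and put $v(x)=K(x,x_0)$. By \eqref{eq:hyp}, $v(x)\ge(3/5)^2e^{-2}$. Since $K\succeq0$ and $K(x_0,x_0)=1$, the Cauchy--Schwarz inequality for the form $K$ gives $|\sum_x\beta_xv(x)|^2\le K[\beta]$ for every $\beta$. In other words, $K\succeq v(x)v(x')$. Insert this, \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:identity}, using \eqref{eq:schur}, and discard the terms with $q>Q$ or $(q,k)>1$. For every $\beta$ we obtain
\[
\frac{\delta}{3e^2Q}\sum_{q\le Q,\ (q,k)=1}\Gamma_q[v\beta]\ \le\ \frac Q2\,\|\beta\|^2 .
\]
Now take $\beta_x=\alpha_x/v(x)$.
\end{proof}

The sum over $\theta$ and the integral over $t$ serve only to cut the rationals into sets satisfying \eqref{eq:hyp}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $U=T+2N/(kQ^2)$, so that $U\ge T\ge1$. For finitely supported $\beta$, the function $B(y)=\sum_{|\log x-y|\le1/(2U)}\beta_x$ satisfies
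\[
\int_\R B(y)e^{ity}\,dy=\frac{2\sin(t/(2U))}{t}\sum_x\beta_xx^{it}.
\]
The first factor on the right is $\gg1/U$ for $|t|\le U$. So Plancherel's theorem gives Gallagher's inequality
\[
\int_{-U}^{U}\Big|\sum_x\beta_xx^{it}\Big|^2dt\ll U^2\int_\R|B(y)|^2\,dy .
\]
By this and the orthogonality of the characters $\theta$, the left side of \eqref{eq:main} is
\begin{equation}\label{eq:cut}
\ll\ kU^2\sum_{r\bmod k}\int_\R\ \sum_{\substack{q\le Q\\(q,k)=1}}\ \sumstar_{\chi\bmod q}
\Big|\sum_{x\in X(r,y)}\alpha_x\chi(x)\Big|^2dy,
\end{equation}
where $X(r,y)$ is the set of $x=a/b$ with
\[
N/2<ab\le N,\qquad (ab,k)=1,\qquad a\equiv rb\ (\mathrm{mod}\ k),\qquad |\log x-y|\le\frac1{2U}.
\]
For $x,x'\in X(r,y)$ we have $k\mid D$, and also
\[
|D|=2\sqrt{aba'b'}\,\sinh\frac{|\log(x/x')|}{2}\le\frac{2N}U\le kQ^2,
\qquad
\Big(\frac b{b'}\Big)^2=\frac{ab}{a'b'}\cdot\frac{x'}x\le2e<9 .
\]
Thus Proposition \ref{prop:core} applies to every $X(r,y)$. A given $x$ lies in $X(r,y)$ for at most one $r$, and then for a set of $y$ of measure $1/U$. Hence \eqref{eq:cut} is
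\[
\ll\ kUQ^2\log(2Q)\,\|\alpha\|^2=(Q^2kT+2N)\log(2Q)\,\|\alpha\|^2 .\qedhere
\]
\end{proof}

\section{The logarithm is necessary}\label{sec:sharp}

\begin{proposition}
Let $Q$ be large, $k=1$, $N=Q^5$ and $T=\sqrt N/2$. For some $\alpha\ne0$, the left side of \eqref{eq:main} is $\gg(Q^2T+N)(\log Q)\|\alpha\|^2$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the interval of positive integers $b$ with $N/2<b(b+1)\le N$. Let $\alpha$ be the indicator function of $\{(b+1)/b: b\in\mathcal B\}$, so that $\|\alpha\|^2=|\mathcal B|\asymp T$.

For a nonprincipal character $\chi$ modulo a prime $p$,
\[
\sum_{b\bmod p}\chi(b+1)\overline\chi(b)=\sum_{b\not\equiv0}\chi(1+b^{-1})=-1 .
\]
Let $q\le Q$ be squarefree and let $\chi$ be primitive modulo $q$. By the Chinese remainder theorem, the $q$-periodic function $\chi(b+1)\overline\chi(b)$ has mean $\mu(q)/q$. Every $b\in\mathcal B$ exceeds $T$. So for $|t|\le T$, the function $(1+1/b)^{it}$ has real part at least $\cos 1$ and total variation at most $1$ on $\mathcal B$. Partial summation gives
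\[
\sum_x\alpha_x\chi(x)x^{it}=\frac{\mu(q)}q\sum_{b\in\mathcal B}\Big(1+\frac1b\Big)^{it}+O(q).
\]
This has modulus $\gg\sqrt N/q$, because $Q^2=o(\sqrt N)$. There are $\prod_{p\mid q}(p-2)$ primitive characters modulo $q$. Hence the left side of \eqref{eq:main} is
\[
\gg\ TN\sum_{q\le Q}\omega(q),\qquad\text{where}\quad \omega(q)=\mu^2(q)\prod_{p\mid q}\frac{p-2}{p^2}.
\]
Since $TN\asymp(Q^2T+N)\|\alpha\|^2$, it remains to show that $\sum_{q\le Q}\omega(q)\gg\log Q$.

Put $y=Q^{1/4}$ and give each divisor $q$ of $\prod_{p\le y}p$ the weight $\omega(q)$. By Mertens' estimates, the total weight is $\prod_{p\le y}(1+\omega(p))\gg\log Q$, and the weighted mean of $\log q$ is at most $\sum_{p\le y}(\log p)/p\le\frac12\log Q$. By Markov's inequality, at least half of the weight lies on $q\le Q$.
\end{proof}

This example collects its logarithm from all dyadic ranges of $q$. It does not decide whether the logarithm is needed for $\Delta(Q,k,T,N)$, where $Q/2<q\le Q$.

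\end{document}
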